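\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\cA{{\mathcal A}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\aff{\operatorname{aff}}
\newcommand\ant{\operatorname{ant}}
\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\id{\operatorname{id}}
\newcommand\rto{\dashrightarrow}

\title{The structure of an associative rational law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
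Let $X$ be an irreducible variety and let $\mu:X\times X\rto X$ be a
dominant, associative rational map. Weil proved that if $\mu$ satisfies
both cancellation laws, then $X$ is birational to an algebraic group. We
determine $\mu$ with no cancellation hypothesis, in every dimension and
characteristic: $X$ is birational to a product $A\times G\times B$, where
$G$ is a connected algebraic group, in such a way that
$(a,g,b)(a',g',b')=\bigl(a,gP(b,a')g',b'\bigr)$ for a rational map
$P:B\times A\rto G_{\aff}$. We then show that $\mu$ comes from an
algebraic semigroup if and only if some character of $G_{\aff}$ vanishes
along all the poles of $P$, a condition that can fail from dimension
three on. This gives the birational classification of the irreducible
algebraic semigroups with dominant product, together with a Rosenlicht
decomposition for them. It also follows that every dominant associative
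law on a unirational variety is, birationally, a product of matrices
taken up to scalars.
\end{abstract}

\maketitle

\section{Introduction}

Irreducible algebraic monoids are assembled from linear monoids and
commutative algebraic groups. For normal monoids this is the Chevalley
decomposition of Brion and Rittatore \cite{BR07}. Renner and Rittatore
\cite{RR} refined it to a Rosenlicht decomposition, from which they
computed the ring of regular functions, and Brion \cite{Br14} treated
non-normal monoids. All these results come from the action of the unit
group. Much less is known once the neutral element is dropped. Algebraic
semigroups are strongly $\pi$-regular \cite{BRe}, and they have been
described when they are simple, complete, or of dimension one
\cite{Br14}; see also \cite{Li} for projective surfaces, and \cite{Pu88}
for the linear theory.

We fix some notation before describing our results. The ground field
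$\Bbbk$ is algebraically closed, of any characteristic, unless we say
otherwise. A variety is a geometrically integral, separated scheme of
finite type; thus our semigroups and monoids are irreducible. Algebraic
groups are smooth. We write $\cO(X)$ and $\Bbbk(X)$ for the regular and
the rational functions on $X$, and $[R]$ for the quotient field of a
domain $R$. If $G$ is a connected algebraic group, then $G_{\aff}$ is its
largest connected affine normal subgroup, and $G_{\ant}$ is its largest
anti-affine subgroup.

In the introduction to \cite{Br14}, Brion raises the following problem.
\[
\text{Describe all the semigroup structures on a given variety.}
\]
We solve it up to birational equivalence, for products that are dominant.
It is then natural to allow the product to be only a rational map.
Accordingly, by a \emph{law} on $X$ we mean a dominant, associative
rational map $X\times X\rto X$. Weil's theorem \cite{We55} says that a law
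with left and right cancellation is birational to a group law. Without
cancellation, the classification was known for rational functions of two
variables, that is, for $X=\mathbb P^1$ \cite{BGM}.

The paper has three goals. The first is to find all laws. In Theorem
\ref{thm:rees} we prove that any law is birational to one of the form
\begin{equation}
\label{eqn:rees}
(a,g,b)(a',g',b')=\bigl(a,\,gP(b,a')g',\,b'\bigr)
\quad\text{on } A\times G\times B.
\end{equation}
Here $A$ and $B$ are varieties, $G$ is a connected algebraic group, and
$P:B\times A\rto G$ is a rational map. This holds over any field for which
the rational points of $X$ are dense. The data are unique up to an explicit
equivalence (Proposition \ref{prop:hom}), and $P$ can be taken with values
in $G_{\aff}$ (Proposition \ref{prop:normal}).

The second goal is to decide which laws have a \emph{model}, that is, are
birational to an algebraic semigroup. In contrast with Weil's theorem,
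some do not. One example is the law
\[
(a,g,b)(a',g',b')=\Bigl(a,\ g+g'+\frac{1}{a'-b},\ b'\Bigr)
\]
on $\mathbb A^3$, and there is none of smaller dimension. Theorem
\ref{thm:criterion} identifies the obstruction: a model exists if and only
if there is a character $\chi$ of $G_{\aff}$ such that $\chi\circ P$
vanishes along every pole of $P$ (see Definition \ref{def:pole}).
Algebraic semigroups with dominant product are thereby classified up to
birational isomorphism. The obstruction always disappears after a central
extension by $\mathbb G_m$ (Corollary \ref{coro:cover}).

The third goal is to compare laws with the linear theory. Every algebraic
semigroup with dominant product is birational to one of the form
$G_{\ant}*_{G_{\aff}\cap G_{\ant}}S_{\aff}$ with $S_{\aff}$ affine
(Corollary \ref{coro:rosen}). This extends the decomposition of \cite{RR},
and here a birational modification cannot be avoided. A law is birational
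to a product of matrices up to scalars exactly when $G$ is affine (Theorem
\ref{thm:linear}). We end with Theorem \ref{thm:functions}, which computes
the birational counterpart of the ring of regular functions, and uses it to
recognize the laws that come from linear semigroups.

Formula \eqref{eqn:rees} is that of Rees \cite{Re40} for completely simple
semigroups. Its regular version for simple algebraic semigroups is in
\cite{Pu88,Br14}, and a local differentiable version is in \cite{Ho82}.
For a linear semigroup, the form \eqref{eqn:rees} is also visible on the
largest regular $\mathcal J$-class \cite{Pu80}. These arguments start from
an idempotent. For a rational law no idempotent is given, and the product
need not be defined at any prescribed pair of points. We work instead with
generic points and fields of definition, as in \cite{We55} and in the
model-theoretic treatment of group chunks (see \cite{Po,OG}). The step
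that replaces cancellation is a degree count in Proposition
\ref{prop:green}.

Our results are birational, and dominance is a real hypothesis.
Proposition \ref{prop:core} and the remark after it show what remains true
without it.

\section{Preliminaries}

Here we set up the language of laws, and state the known results on groups
and monoids that will be used.

\begin{definition}
A \emph{law} on a variety $X$ is a dominant rational map
$\mu:X\times X\rto X$, written $\mu(x,y)=xy$, such that
$\mu\circ(\mu\times\id)=\mu\circ(\id\times\mu)$. Both composites make sense
because $\mu$ is dominant. A \emph{homomorphism} of laws is a dominant
rational map $\varphi$ with $\varphi(xy)=\varphi(x)\varphi(y)$. It is an
\emph{isomorphism} if it is birational.

An \emph{algebraic semigroup} is a variety with an associative product
that is a morphism. A \emph{model} of a law $X$ is an algebraic semigroup
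with dominant product which is isomorphic to $X$ as a law.
\end{definition}

\begin{example}
Let $A,B$ be varieties, $G$ a connected algebraic group and
$P:B\times A\rto G$ a rational map. Then \eqref{eqn:rees} is a law, which
we denote by $\cM(A,G,B;P)$. If $M$ is an algebraic monoid and
$P:B\times A\to M$ is a morphism, the same formula defines an algebraic
semigroup $\cM(A,M,B;P)$.
\end{example}

\begin{remark}
\label{rem:generic}
We use generic points in the sense of Weil; in this remark $\Bbbk$ is any
field. Fix an algebraically closed extension $\Omega$ of $\Bbbk$ of
infinite transcendence degree, and let $F\subset\Omega$ be finitely
generated over $\Bbbk$. A point of $X(\Omega)$ is \emph{generic over $F$}
if it lies over the generic point of $X_F$. Several points are
\emph{independent generic} if they form a generic point of the product. If
no field is named, it is $\Bbbk$.

\noindent (1) Any two generic points of a variety are conjugate under
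$\Aut(\Omega/\Bbbk)$.

\noindent (2) The \emph{locus} of $p\in X(\Omega)$ over $F$ is the closure
of its image in $X_F$. It is a variety over $F$ whenever $F(p)$ is
contained in the function field of a variety over $F$.

\noindent (3) If $X$ is affine, a closed subvariety $Y\subset X_\Omega$ has
a smallest field of definition containing $\Bbbk$. An element of
$\Aut(\Omega/\Bbbk)$ preserves $Y$ if and only if it fixes this field
pointwise \cite[III.2]{La58}.

\noindent (4) If $X$ carries a law and $x,y,z,\dots$ are independent
generic over $F$, then so are $xy,z,\dots$. Hence a product of independent
generic points is defined, is generic, and does not depend on the
bracketing.
\end{remark}

\begin{theorem}[{Weil \cite{We55}; see \cite[Thm.~5.1/5]{BLR} and \cite{ER}}]
\label{thm:weil}
Let $\Gamma$ be a variety over an arbitrary field $L$, with a law such that
$(g,h)\mapsto(g,gh)$ and $(g,h)\mapsto(gh,h)$ are birational. Then this law
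is isomorphic over $L$ to that of a connected algebraic group.
\qed
\end{theorem}

A rational map $\theta$ between connected algebraic groups with
$\theta(gh)=\theta(g)\theta(h)$ extends to a homomorphism, by the formula
$\theta(g)=\theta(gh^{-1})\theta(h)$. A birational homomorphism of
connected algebraic groups is an isomorphism.

\begin{theorem}[{Chevalley, Rosenlicht \cite{Ro56}; see \cite[\S2]{RR}}]
Let $G$ be a connected algebraic group. Then $\cA(G)=G/G_{\aff}$ is an
abelian variety, $G_{\ant}$ is central, $\cO(G_{\ant})=\Bbbk$, and
\[
G\cong(G_{\ant}\times G_{\aff})/H,\qquad H=G_{\aff}\cap G_{\ant},
\]
where the intersection is scheme-theoretic.
\qed
\end{theorem}

\begin{proposition}[{Weil; see \cite[II.1]{La59}}]
\label{prop:abelian}
A rational map from a product $B\times A$ to an abelian variety has the
form $f_1(b)+f_2(a)$, with $f_1,f_2$ rational.
\qed
\end{proposition}

\begin{theorem}[{Rittatore \cite{Ri98,Ri07}; Putcha \cite[Ch.~3]{Pu88}}]
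\label{thm:monoids}
The unit group $G(M)$ of an algebraic monoid $M$ is an algebraic group,
open in $M$, and $M$ is affine if and only if $G(M)$ is affine. In that
case $M$ is isomorphic to a closed submonoid of some $\End(V)$, and then
$G(M)=M\cap\GL(V)$.
\qed
\end{theorem}

\begin{remark}
\label{rem:induced}
If $H=G_{\aff}\cap G_{\ant}$ acts on an affine variety $N$, the induced
space $G_{\ant}*_HN=(G_{\ant}\times N)/H$ exists. It is affine over
$G_{\ant}/H=\cA(G)$, with fibre $N$. As in \cite{RR}, the equality
$\cO(G_{\ant})=\Bbbk$ gives $\cO(G_{\ant}*_HN)=\cO(N)^H$. If $N$ is an
affine monoid with unit group $G_{\aff}$, then $H$ is central in $N$. So
$G_{\ant}*_HN$ is an algebraic monoid with unit group $G$, and $N$ is a
closed submonoid of it (compare \cite{BR07}).
\end{remark}

\section{The Rees decomposition of $X$}

Until the end of the proof of Theorem \ref{thm:rees}, the field $\Bbbk$ is
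arbitrary and $X$ is a variety with a law. The first result produces the
factors $A$ and $B$, and shows that they are the only obstruction to
cancellation.

\begin{proposition}
\label{prop:green}
There are varieties $A,B$ and dominant rational maps $\alpha:X\rto A$,
$\beta:X\rto B$ such that, for independent generic $x,y\in X$:

\noindent (1) $\alpha(xy)=\alpha(x)$ and $\beta(xy)=\beta(y)$;

\noindent (2) $\Bbbk(y)\subset\Bbbk\bigl(x,\alpha(y),xy\bigr)$ and
$\Bbbk(x)\subset\Bbbk\bigl(y,\beta(x),xy\bigr)$.
\end{proposition}

\begin{proof}
We construct $\alpha$; the opposite law then gives $\beta$. We may assume
that $X$ is affine. Throughout, $x,y,z$ are independent generic.

Let $Y(x)\subset X_\Omega$ be the base change of the locus of $xy$ over
$\Bbbk(x)$. It is the closure of the image of left multiplication by $x$,
so it is a variety which does not depend on $y$. If $F\supset\Bbbk(x)$ and
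$y'$ is generic over $F$, then $xy'$ is a generic point of $Y(x)$ over $F$.
Since $\sigma Y(x)=Y(\sigma x)$ for $\sigma\in\Aut(\Omega/\Bbbk)$, the
number $r=\dim Y(x)$ is the same for all generic $x$.

The point $(xy)z$ is generic on $Y(xy)$ over $\Bbbk(x,y)$. It equals
$x(yz)$, which lies on $Y(x)$, and $Y(x)$ is defined over $\Bbbk(x,y)$.
Hence $Y(xy)\subset Y(x)$, and comparing dimensions we get
\begin{equation}
\label{eqn:Y}
Y(xy)=Y(x).
\end{equation}

The field of definition of $Y(x)$ is a subfield of $\Bbbk(x)$. It is
therefore equal to $\Bbbk\bigl(\alpha(x)\bigr)$, for some dominant rational
map $\alpha$ from $X$ to a variety $A$. By conjugation, the same $\alpha$
serves for every generic point. Choose $\sigma\in\Aut(\Omega/\Bbbk)$ with
$\sigma x=xy$. By \eqref{eqn:Y}, $\sigma$ preserves $Y(x)$, so it fixes
$\alpha(x)$. This says that $\alpha(xy)=\alpha(x)$, and proves (1).

The point $xy$ is generic on $Y(x)$ over $\Bbbk(x)$, hence over
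$\Bbbk\bigl(\alpha(x)\bigr)$. Applying $\sigma^{-1}$, we see that $x$
itself is generic on $Y(x)$ over $\Bbbk\bigl(\alpha(x)\bigr)$. Thus
$r=\dim X-\dim A$. Counting transcendence degrees, we conclude that any
point $x'\in X$ generic over a field $F$ is generic on $Y(x')$ over
$F\bigl(\alpha(x')\bigr)$.

In particular, $y$ is generic on $Y(y)$ over
$\Bbbk\bigl(x,\alpha(y)\bigr)$. So left multiplication by $x$ restricts to
a rational map
\[
\lambda_{x,y}:Y(y)\rto Y(x),
\]
defined over that field. Over $\Bbbk(x,y)$, it sends the generic point $yz$
of $Y(y)$ to $(xy)z$, which is generic on $Y(xy)=Y(x)$. Hence
$\lambda_{x,y}$ is a dominant map between varieties of dimension $r$. Its
degree
\[
\delta=\bigl[\Bbbk(x,y):\Bbbk\bigl(x,\alpha(y),xy\bigr)\bigr]
\]
is finite, and by conjugation it is the same for all independent generic
pairs. Finally,
\[
\lambda_{xy,z}=\lambda_{x,y}\circ\lambda_{y,z},
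\]
as one sees by evaluating at $z$, which is generic on $Y(z)$ over
$\Bbbk\bigl(x,y,\alpha(z)\bigr)$. Each of $(xy,z)$, $(x,y)$, $(y,z)$ is an
independent generic pair. Therefore $\delta=\delta^2$, so $\delta=1$. This
proves (2).
\end{proof}

Note that $\delta$ is the full degree of the field extension, so no
separability assumption is involved.

Now fix independent generic points $u,v\in X$ and put $K=\Bbbk(u,v)$. For
$x$ generic over $K$, let
\[
\gamma(x)=uxv,
\]
and let $\Gamma$ be the locus of $\gamma(x)$ over $K$. Then $\Gamma$ is a
variety over $K$, and $\gamma:X_K\rto\Gamma$ is dominant.

\begin{proposition}
\label{prop:coord}
The map $(\alpha,\gamma,\beta):X_K\rto A_K\times\Gamma\times B_K$ is
birational. Moreover, for $x$ generic over $K$,
\begin{equation}
\label{eqn:halves}
K(ux)=K\bigl(\gamma(x),\beta(x)\bigr),\qquad
K(xv)=K\bigl(\alpha(x),\gamma(x)\bigr).
\end{equation}
\end{proposition}

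\begin{proof}
The equalities \eqref{eqn:halves} are Proposition \ref{prop:green} for the
pairs $(ux,v)$ and $(u,xv)$. For the pair $(u,x)$, that proposition gives
$K(x)=K\bigl(\alpha(x),ux\bigr)$. Hence
$K(x)=K\bigl(\alpha(x),\gamma(x),\beta(x)\bigr)$, and our map is birational
onto its image.

The point $\gamma(x)$ is generic on $X$ over $\Bbbk$, and its images under
$\alpha$ and $\beta$ are $\alpha(u)$ and $\beta(v)$. So the field
$\Bbbk\bigl(\alpha(u),\beta(v)\bigr)$, of transcendence degree
$\dim A+\dim B$, lies in both $K$ and $\Bbbk\bigl(\gamma(x)\bigr)$. It
follows that $\dim\Gamma\leq\dim X-\dim A-\dim B$, and thus the map is
dominant.
\end{proof}

We come to the main theorem.

\begin{theorem}[Rees decomposition for $X$]
\label{thm:rees}
Let $X$ be a variety over a field $\Bbbk$ such that $X(\Bbbk)$ is dense in
$X$. Then every law on $X$ is isomorphic over $\Bbbk$ to $\cM(A,G,B;P)$,
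for some varieties $A,B$, some connected algebraic group $G$ and some
rational map $P:B\times A\rto G$.
\end{theorem}

\begin{proof}
We keep the notation above and put $T=(B\times A)_K$. The proof has four
steps.

\medskip

\noindent\emph{Step 1: a family of products on $\Gamma$.}
Let $x,y$ be independent generic over $K$, and put
\[
g=\gamma(x),\qquad t=\bigl(\beta(x),\alpha(y)\bigr),\qquad h=\gamma(y).
\]
By Proposition \ref{prop:coord}, $(g,t,h)$ is a generic point of
$\Gamma\times T\times\Gamma$ over $K$. By \eqref{eqn:halves}, the point
$\gamma(xy)=(ux)(yv)$ is rational over $K(g,t,h)$. So there is a rational
map $\Gamma\times T\times\Gamma\rto\Gamma$ over $K$, written
$(g,t,h)\mapsto g*_th$, such that
\begin{equation}
\label{eqn:star}
\gamma(xy)=\gamma(x)*_{(\beta(x),\alpha(y))}\gamma(y).
\end{equation}
Apply Proposition \ref{prop:green}(2) to the pair $(ux,yv)$. It shows that
$yv$ is rational over $\Bbbk\bigl(ux,\alpha(y),\gamma(xy)\bigr)$, and by
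\eqref{eqn:halves} this field is contained in $K(g,t,g*_th)$. Hence
$h=u(yv)$ is rational over $K(g,t,g*_th)$. Together with the symmetric
argument, this gives
\begin{equation}
\label{eqn:cancel}
K(g,t,g*_th)=K(g,t,h)=K(g*_th,t,h).
\end{equation}

\medskip

\noindent\emph{Step 2: associativity.}
Let $x,y,z$ be independent generic over $K$, with images $g,h,l$ under
$\gamma$. Put $s=\bigl(\beta(x),\alpha(y)\bigr)$ and
$t=\bigl(\beta(y),\alpha(z)\bigr)$. By Proposition \ref{prop:coord},
$(s,t,g,h,l)$ is generic on $T^2\times\Gamma^3$. We compute $\gamma(xyz)$
in two ways from \eqref{eqn:star}, using $\beta(xy)=\beta(y)$ and
$\alpha(yz)=\alpha(y)$. The result is an identity of rational maps on
$T^2\times\Gamma^3$:
\begin{equation}
\label{eqn:mixed}
(g*_sh)*_tl=g*_s(h*_tl).
\end{equation}

We claim that it remains valid on the diagonal $s=t$. Let $(t,g,h,l)$ be
generic on $T\times\Gamma^3$. Then $(g,t,h)$ and $(h,t,l)$ are generic on
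$\Gamma\times T\times\Gamma$. By \eqref{eqn:cancel}, so are $(g*_th,t,l)$
and $(g,t,h*_tl)$. Thus both sides of \eqref{eqn:mixed} are morphisms in a
neighbourhood of $(t,t,g,h,l)$. They agree on a dense open subset, hence at
this point. The claim follows.

\medskip

\noindent\emph{Step 3: the group and the map $P$.}
Let $w\in X$ be generic over $K$, and put $L=K(w)$ and
$t_0=\bigl(\beta(w),\alpha(w)\bigr)$. By Proposition \ref{prop:coord},
$t_0$ is generic on $T$ over $K$. By Step 2 and \eqref{eqn:cancel},
$*_{t_0}$ is a law on $\Gamma_L$ that satisfies the hypotheses of Theorem
\ref{thm:weil}. We may therefore identify $\Gamma_L$ birationally with a
connected algebraic group $G$ over $L$, so that $g*_{t_0}h=gh$.

Let $(t,g,h,l)$ be generic on $T_L\times G^3$ over $L$. Both $(t_0,t)$ and
$(t,t_0)$ are generic on $T^2$ over $K$, so \eqref{eqn:mixed} gives
\[
(gh)*_tl=g\,(h*_tl),\qquad (g*_th)\,l=g*_t(hl).
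\]
Hence the rational map $Q(g,t,h)=g^{-1}(g*_th)h^{-1}$ satisfies
$Q(gh,t,l)=Q(h,t,l)$ and $Q(g,t,hl)=Q(g,t,h)$. The pairs $(gh,h)$ and
$(hl,h)$ are generic on $G\times G$, so $Q$ depends only on $t$. Writing
$Q=P(t)$, we get $g*_th=gP(t)h$. Now \eqref{eqn:star} and Proposition
\ref{prop:green}(1) say that $(\alpha,\gamma,\beta)$ is an isomorphism of
laws
\[
X_L\rto\cM(A_L,G,B_L;P).
\]

\medskip

\noindent\emph{Step 4: specialization.}
The field $L=\Bbbk(u,v,w)$ is the function field of $X^3$. Over a small
enough dense open subset $U\subset X^3$, the group $G$ extends to a smooth
separated group scheme with geometrically connected fibres. Shrinking $U$,
we may assume that $P$ extends to a morphism, that $(\alpha,\gamma,\beta)$
extends to an isomorphism, and that the identity expressing its
multiplicativity holds, in each case on open subsets that meet every fibre
over $U$. By hypothesis $U$ has a $\Bbbk$-point. The fibre at such a point
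gives the theorem.
\end{proof}

The theorem applies, for instance, to dominant associative rational maps
$\mathbb A^n\times\mathbb A^n\rto\mathbb A^n$ over any infinite field. From
now on $\Bbbk$ is again algebraically closed. We next determine to what
extent the decomposition is unique.

\begin{proposition}
\label{prop:hom}
The homomorphisms $\varphi:\cM(A,G,B;P)\rto\cM(A',G',B';P')$ are the maps
\[
\varphi(a,g,b)=\bigl(\sigma(a),\ p(a)\theta(g)q(b),\ \tau(b)\bigr),
\]
where $\sigma:A\rto A'$ and $\tau:B\rto B'$ are dominant,
$\theta:G\to G'$ is a surjective homomorphism, and $p:A\rto G'$,
$q:B\rto G'$ are rational maps with
\begin{equation}
\label{eqn:equiv}
\theta\bigl(P(b,a)\bigr)=q(b)\,P'\bigl(\tau(b),\sigma(a)\bigr)\,p(a).
\end{equation}
Such a map is an isomorphism if and only if $\sigma,\tau$ are birational
and $\theta$ is an isomorphism.
\end{proposition}

\begin{proof}
Clearly these maps are homomorphisms. Conversely, let $\varphi$ be a
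homomorphism. Its first component takes the same value at $(a,g,b)$ and at
$\bigl(a,gP(b,a')g',b'\bigr)$, so it depends only on $a$. Likewise the
third depends only on $b$. Thus
$\varphi=\bigl(\sigma(a),\psi(a,g,b),\tau(b)\bigr)$, with $\sigma,\tau$
dominant and
\[
\psi\bigl(a,gP(b,a')g',b'\bigr)=
\psi(a,g,b)\,P'\bigl(\tau(b),\sigma(a')\bigr)\,\psi(a',g',b').
\]
Specialize $(b,a')$ to a general $\Bbbk$-point $(b_0,a_0)$, and let $c$ and
$c'$ be the resulting values of $P$ and $P'$. We obtain
\[
\psi(a,gh,b)=\xi(a,g)\,\eta(h,b),
\]
where $\xi(a,g)=\psi(a,g,b_0)$ and $\eta(h,b)=c'\psi(a_0,c^{-1}h,b)$.

Setting $b=b_0$ gives $\xi(a,gh)=\xi(a,g)\theta(h)$, with
$\theta(h)=\eta(h,b_0)$. It follows that $\theta(hh')=\theta(h)\theta(h')$,
so $\theta$ extends to a homomorphism $G\to G'$. It also follows that
$\xi(a,g)=p(a)\theta(g)$ for a rational map $p$. Then
\[
\theta(gh)^{-1}p(a)^{-1}\psi(a,gh,b)=\theta(h)^{-1}\eta(h,b).
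\]
Since $a,gh,h,b$ are independent generic, both sides depend only on $b$;
call their value $q(b)$. Thus $\psi=p(a)\theta(g)q(b)$, and
multiplicativity becomes \eqref{eqn:equiv}.

Giving first $b$ and then $a$ a general fixed value in \eqref{eqn:equiv},
we find rational maps $p':A'\rto G'$ and $q':B'\rto G'$ with
$p(a)\in p'\bigl(\sigma(a)\bigr)\theta(G)$ and
$q(b)\in\theta(G)q'\bigl(\tau(b)\bigr)$. So the image of $\varphi$ has
dimension at most $\dim A'+\dim\theta(G)+\dim B'$, and $\theta$ is
surjective.

If $\varphi$ is birational, apply the above to $\varphi^{-1}$ to see that
$\sigma$ and $\tau$ are birational. Then
$\Bbbk(a,g,b)=\Bbbk\bigl(a,\theta(g),b\bigr)$, so $\theta$ is birational,
hence an isomorphism. The converse is clear.
\end{proof}

Thus a law determines $G$ up to isomorphism; we call it the \emph{structure
group}. The law also determines $A$ and $B$ up to birational equivalence.
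Once these are fixed, $P$ is determined up to their automorphisms and the
substitutions $P(b,a)\mapsto q(b)P(b,a)p(a)$.

\begin{proposition}
\label{prop:normal}
In the Rees decomposition one may take $P$ with values in $G_{\aff}$. If
$A$ or $B$ is a point, one may take $P=1$.
\end{proposition}

\begin{proof}
For a general point $(b_0,a_0)$, replace $P(b,a)$ by
\[
P(b,a_0)^{-1}\,P(b,a)\,P(b_0,a)^{-1}\,P(b_0,a_0).
\]
The isomorphism class of the law is unchanged. By Proposition
\ref{prop:abelian}, the image of the new map in $\cA(G)$ is zero. If $A$ or
$B$ is a point, the new map is $1$.
\end{proof}

\begin{corollary}
\label{coro:small}
Let $X$ be a variety with a law.

\noindent (1) If the law is commutative, it is isomorphic to a commutative
algebraic group.

\noindent (2) If $\dim X\leq2$, the law is isomorphic to some
$\cM(A,G,B;1)$. In particular, it has a model.

\noindent (3) If $X$ is not birationally ruled, the law is isomorphic to
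$\cM(A,G,B;1)$ with $G$ an abelian variety. In particular, it has a
projective model.
\end{corollary}

\begin{proof}
In (1) we have $\alpha(x)=\alpha(xy)=\alpha(yx)=\alpha(y)$, so $A$ is a
point, and similarly so is $B$. In (2), one of $A,G,B$ is a point. In both
cases Proposition \ref{prop:normal} applies.

For (3), suppose that $G_{\aff}\neq1$. Then $G$ has a closed subgroup $J$
isomorphic to $\mathbb G_a$ or $\mathbb G_m$, and $G\to G/J$ has a rational
section. So $G$, and with it $X$, is ruled. Hence $G_{\aff}=1$ and we may
take $P=1$. We may also take $A$ and $B$ projective.
\end{proof}

A product which is not dominant becomes so on a canonical subvariety.

\begin{proposition}
\label{prop:core}
Let $\mu:X\times X\rto X$ be a rational map, not necessarily dominant.
Assume that every product of independent generic points is defined and does
not depend on the bracketing, as is the case in any algebraic semigroup.
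Let $I_n\subset X$ be the locus of a product of $n$ such points. Then the
$I_n$ with $n>\dim X$ are all equal to one subvariety $I$, and $\mu$ induces
a law on $I$. Consequently $I$ has a Rees decomposition.
\end{proposition}

\begin{proof}
The left-bracketed $n$-fold product is defined at
$(x_1x_2,x_3,\dots,x_{n+1})$, so $I_{n+1}\subset I_n$. Also, $I_{n+1}$ is
the locus of the image under $\mu$ of a generic point of $I_n\times X$. So
$I_{n+1}=I_n$ implies $I_{n+2}=I_{n+1}$, and the chain is stationary for
$n>\dim X$. For such $n$, the product of two independent generic points of
$I_n$ is defined, and it is generic on $I_{2n}=I_n$. Associativity on $I$
follows from the hypothesis on products of $3n$ points.
\end{proof}

\begin{remark}
One cannot expect a normal form for $X$ itself. Let $f:Y\times Y\to Z$ be
any morphism that is constant on $(\{y_0\}\times Y)\cup(Y\times\{y_0\})$.
Then $(y,z)(y',z')=\bigl(y_0,f(y,y')\bigr)$ is an associative product on
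$Y\times Z$, and $I$ is a point.
\end{remark}

\section{The regular models of $X$}

In this section $X=\cM(A,G,B;P)$, with $P$ taking values in $G_{\aff}$. We
assume, as we may, that $A$ and $B$ are smooth and affine, and we put
$H=G_{\aff}\cap G_{\ant}$.

\begin{definition}
\label{def:pole}
A prime divisor $D\subset B\times A$ is \emph{mixed} if it dominates both
$B$ and $A$. We denote its valuation by $v_D$. A \emph{pole} of $P$ is a
mixed divisor at whose generic point $P:B\times A\rto G$ is not defined.
\end{definition}

There are finitely many poles. They are unaffected by shrinking $A$ and
$B$, or by replacing $P$ with $q(b)P(b,a)p(a)$. A prime divisor which is
not mixed has the form $D'\times A$ or $B\times D'$. Hence a rational
function $f$ satisfies $v_D(f)\geq0$ for all mixed $D$ if and only if it is
regular on some product $B_0\times A_0$ of dense open subsets; that is, if
and only if $f\in\Bbbk(B)\otimes\Bbbk(A)$.

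We first show that every model is governed by an algebraic monoid.

\begin{theorem}
\label{thm:model}
Let $S$ be a model of $X$ and $\varphi:X\rto S$ an isomorphism of laws.
There are an idempotent $e\in S$, an isomorphism of $G$ onto the unit group
of the monoid $M=eSe$, and dense open subsets $A_0\subset A$,
$B_0\subset B$, such that $P$ extends to a morphism $B_0\times A_0\to M$ and
$\varphi$ extends to a birational morphism of algebraic semigroups
\[
\cM(A_0,M,B_0;P)\to S.
\]
\end{theorem}

\begin{proof}
Let $U\subset A\times G\times B$ be a dense open subset on which $\varphi$
is an open immersion. Choose $(b_0,a_0)$ in the domain of $P$ such that $U$
meets $\{a_0\}\times G\times\{b_0\}$, and put $c=P(b_0,a_0)$. Let $A_0$ be
the set of $a$ such that $U$ meets $\{a\}\times G\times\{b_0\}$. Let $B_0$
be the set of $b$ such that $U$ meets $\{a_0\}\times G\times\{b\}$. These
are open neighbourhoods of $a_0$ and $b_0$.

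By density, the equality
\[
\varphi(a,g,b)=\varphi(a,h,b_0)\,\varphi(a_0,c^{-1}h^{-1}g,b)
\]
holds whenever the three arguments lie in $U$. Given
$(a,g,b)\in A_0\times G\times B_0$, the two arguments on the right lie in
$U$ for general $h\in G$. With such an $h$ fixed, the right-hand side is a
morphism near $(a,g,b)$, because the product of $S$ is everywhere defined.
Hence $\varphi$ is a morphism on $A_0\times G\times B_0$. Again by density,
it is multiplicative on each pair of points of this set at which
\eqref{eqn:rees} is defined.

Put
\[
\xi(a)=\varphi(a,c^{-1},b_0),\qquad
j(g)=\varphi(a_0,gc^{-1},b_0),\qquad
\eta(b)=\varphi(a_0,1,b).
\]
Then $j(g)j(g')=j(gg')$, so $e=j(1)$ is idempotent and $j(G)\subset M=eSe$.
Here $M=\{s\in S: es=se=s\}$ is closed in $S$, and it is irreducible. For
general $s\in S$ we have $ese\in j(G)$, so $j(G)$ is dense in $M$. Since $j$
is an immersion on a dense open subset of $G$, the homomorphism
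$j:G\to G(M)$ is birational. Hence it is an isomorphism.

Finally, $\eta(b)\xi(a)=j\bigl(P(b,a)\bigr)$ wherever $P$ is defined on
$B_0\times A_0$, and $\xi(a)j(g)\eta(b)=\varphi(a,g,b)$. The required
extensions are therefore $(b,a)\mapsto\eta(b)\xi(a)$ and
$(a,m,b)\mapsto\xi(a)\,m\,\eta(b)$.
\end{proof}

We can now say which laws come from algebraic semigroups. The device of
twisting a representation by a character, used in the proof, is familiar
from the construction of monoids with a given unit group; see \cite{Wa82}.

\begin{theorem}
\label{thm:criterion}
The following conditions are equivalent.

\noindent (1) The law $X=\cM(A,G,B;P)$ has a model.

\noindent (2) There are an algebraic monoid $M$ with unit group $G$, and
dense open subsets $A_0\subset A$, $B_0\subset B$, such that $P$ extends to
a morphism $B_0\times A_0\to M$.

\noindent (3) There is a character $\chi:G_{\aff}\to\mathbb G_m$ such that
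$v_D(\chi\circ P)>0$ for every pole $D$ of $P$.

When they hold, $M$ can be taken of the form $G_{\ant}*_HN$, where $N$ is
an affine monoid with unit group $G_{\aff}$, and then $P$ takes its values
in $N$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:model} shows that (1) implies (2). If (2) holds, then
$\cM(A_0,M,B_0;P)$ is a model.

Assume (2), and let $N$ be the closure of $G_{\aff}$ in $M$. It is an
algebraic monoid with unit group $N\cap G=G_{\aff}$, and it contains the
image of $B_0\times A_0$. By Theorem \ref{thm:monoids}, we may view $N$ as
a closed submonoid of some $\End(V)$, with $G_{\aff}=N\cap\GL(V)$. Let
$\chi$ be the restriction of the determinant. If $D$ is a pole, its generic
point lies in $B_0\times A_0$ and is mapped into $N\setminus G_{\aff}$,
where the determinant vanishes. This gives (3).

Assume (3). Choose a closed embedding $\rho:G_{\aff}\to\GL(V)$ and put
\[
\rho_m=(\chi^m\otimes\rho)\oplus\chi:G_{\aff}\to\GL(V\oplus\Bbbk).
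\]
This is again a closed embedding, since $\rho$ can be recovered from it.
If a mixed divisor $D$ is not a pole, the entries of $\rho_m\circ P$ are
regular at its generic point. The same is true at the finitely many poles
when $m$ is large, because $v_D(\chi\circ P)>0$ there. For such $m$, the map
$\rho_m\circ P$ is regular on some $B_0\times A_0$. It takes its values in
the closure $N$ of $\rho_m(G_{\aff})$ in $\End(V\oplus\Bbbk)$, which is an
affine monoid with unit group $G_{\aff}$. By Remark \ref{rem:induced},
condition (2) holds with $M=G_{\ant}*_HN$.
\end{proof}

In view of Theorem \ref{thm:rees}, algebraic semigroups with dominant
product are classified, up to birational isomorphism, by the data
$(A,G,B,P)$ that satisfy condition (3), modulo the equivalence of
Proposition \ref{prop:hom}.

\begin{example}
Let $A=B=\mathbb A^1$.

\noindent (1) Take $G=\mathbb G_a$ and $P(b,a)=1/(a-b)$. The diagonal is a
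pole and $\mathbb G_a$ has no nontrivial character, so this law has no
model. By Corollary \ref{coro:small}, its dimension is the smallest
possible.

\noindent (2) Take $G=\mathbb G_m$ and $P(b,a)=a-b$. The identity character
satisfies condition (3). The singular $2\times2$ matrices form a model, via
\[
(a,g,b)\mapsto g\begin{pmatrix}a\\1\end{pmatrix}
\begin{pmatrix}1&-b\end{pmatrix}.
\]

\noindent (3) Take $G=\mathbb G_m$ and $P(b,a)=(a-b)/(ab-1)$. There are two
poles in the sense of Definition \ref{def:pole}, and $P$ has orders $1$ and
$-1$ along them. Each could be removed separately, but no character works
for both. So this law has no model.
\end{example}

\begin{corollary}
\label{coro:cover}
For every law $X$ there is an algebraic semigroup $S$ with dominant
product, and an action of $\mathbb G_m$ on $S$ with
$(t\cdot s)s'=t\cdot(ss')=s(t\cdot s')$, such that $X$ is isomorphic to the
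law induced on the rational quotient $S/\mathbb G_m$.
\end{corollary}

\begin{proof}
Choose a nonzero $d\in\cO(B\times A)$ that vanishes on all poles of $P$.
Put $\widetilde G=G\times\mathbb G_m$ and $\widetilde P=(P,d)$. Then $d$
vanishes on all poles of $\widetilde P$, so the second projection satisfies
condition (3) of Theorem \ref{thm:criterion}. We get a model
$S=\cM(A_0,\widetilde M,B_0;\widetilde P)$, where $\widetilde M$ has unit
group $\widetilde G$. The factor $\mathbb G_m$ is central in
$\widetilde M$, and its action on the middle coordinate has the stated
properties.
\end{proof}

\begin{corollary}[Rosenlicht decomposition for semigroups]
\label{coro:rosen}
Let $S$ be an algebraic semigroup with dominant product and structure group
$G$. Then $S$ is birationally isomorphic to an algebraic semigroup
\[
S'=G_{\ant}*_HS_{\aff},
\]
where $S_{\aff}$ is an affine algebraic semigroup with structure group
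$G_{\aff}$. The projection $S'\to\cA(G)$ is an affine morphism of
semigroups, and $\cO(S')=\cO(S_{\aff})^H$. In particular, $S$ is
birationally isomorphic to a linear semigroup if and only if $G$ is affine.
\end{corollary}

\begin{proof}
Take $N$, $A_0$, $B_0$ as in Theorem \ref{thm:criterion}, with $A_0$ and
$B_0$ affine. Let $S_{\aff}=\cM(A_0,N,B_0;P)$, with $H$ acting on the middle
coordinate. Then $G_{\ant}*_HS_{\aff}=\cM(A_0,G_{\ant}*_HN,B_0;P)$, and
Remark \ref{rem:induced} gives the properties of $S'$. For the last
assertion, recall that affine algebraic semigroups are linear
\cite[Cor.~3.16]{Pu88}. If $G$ is affine, then $S'=S_{\aff}$. Conversely,
the structure group of an affine model is affine, by Theorems
\ref{thm:model} and \ref{thm:monoids}.
\end{proof}

For a normal monoid no modification is needed \cite{RR}. The next example
shows that a modification is needed for semigroups, even smooth ones.

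\begin{example}
The formula
$(z_1,z_2,z_3)(z_1',z_2',z_3')=(z_1z_1',\,z_1z_2',\,z_3z_1')$ defines a
dominant associative product on $\mathbb A^3$, and $(0,1,1)$ is not a
product. Let $E$ be an elliptic curve, and let $S$ be the complement of the
point $\bigl(0,(0,1,1)\bigr)$ in $E\times\mathbb A^3$. Then $S$ is a smooth
algebraic semigroup with dominant product. The morphism $S\to E=\cA(G)$ has
exactly one fibre that is not affine.
\end{example}

Laws without a model can still be written with matrices, provided we ignore
scalars. The proof below factors $P$ in the way that Clifford \cite{Cl42}
factored the sandwich matrix of a completely simple semigroup.

\begin{theorem}
\label{thm:linear}
The structure group of a law $X$ is affine if and only if $X$ is isomorphic
to a closed subvariety of some $\mathbb P\bigl(\End(W)\bigr)$, with the law
induced by the product of matrices. This is the case for every law on a
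unirational variety.
\end{theorem}

\begin{proof}
Assume that $G$ is affine. Choose a closed embedding $\rho:G\to\GL(V)$,
where $V$ has a nonzero trivial direct summand. Let
$d\in\cO(B)\otimes\cO(A)$ be a common denominator for the entries of
$\rho\circ P$. Then
\[
d(b,a)\,\rho\bigl(P(b,a)\bigr)=\sum_{i=1}^nq_i(b)\,p_i(a)
\]
for some morphisms $p_i:A\to\End(V)$ and $q_i:B\to\End(V)$. By adding terms
in which one of the two factors is zero, we may assume that the $p_i$
include $\id_V$ and the maps $f\cdot\id_V$, for $f$ in a finite generating
set of $\cO(A)$. We make the same assumption on the $q_i$ and $\cO(B)$.

Let $W=V^n$ and consider the block matrix
\[
\Phi(a,g,b)=\bigl(p_i(a)\,\rho(g)\,q_j(b)\bigr)_{i,j}\in\End(W).
\]
For generic $x=(a,g,b)$ and $y=(a',g',b')$ we have
$\Phi(x)\Phi(y)=d(b,a')\,\Phi(xy)$. One block of $\Phi(x)$ is $\rho(g)$,
which has an entry equal to $1$. Other blocks are the products of $\rho(g)$
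with the generators of $\cO(A)$ and $\cO(B)$. So the ratios of the entries
of $\Phi$ generate $\Bbbk(X)$. Hence $\Phi$ induces an isomorphism of laws
from $X$ to the closure of its image in $\mathbb P\bigl(\End(W)\bigr)$.

Conversely, suppose that $X\subset\mathbb P\bigl(\End(W)\bigr)$. The cone
$C\subset\End(W)$ over $X$ is an affine algebraic semigroup with dominant
product, so its structure group is affine. The projection $C\rto X$ is a
homomorphism. By Proposition \ref{prop:hom}, $G$ is a quotient of the
structure group of $C$, hence it is affine.

Finally, $X$ dominates the abelian variety $\cA(G)$. If $X$ is unirational,
then $\cA(G)=0$.
\end{proof}

The ring $\cO(S)$ depends on the model $S$. We finish with an algebra that
depends only on the law. Its description plays the role of the formula for
$\cO(M)$ in \cite{RR}.

\begin{definition}
A function $f\in\Bbbk(X)$ is \emph{representative} if
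\[
f(xy)=\sum_{i=1}^nf_i(x)f_i'(y)
\]
for some $f_i,f_i'\in\Bbbk(X)$. These functions form a subalgebra
$\cR(X)\subset\Bbbk(X)$.

We denote by $\cO_P(G)$ the subalgebra of those $h\in\cO(G)$ such that
$h'\circ P\in\Bbbk(B)\otimes\Bbbk(A)$ for every two-sided translate $h'$ of
$h$.
\end{definition}

Since $\cO(S\times S)=\cO(S)\otimes\cO(S)$, the algebra $\cR(X)$ contains
$\cO(S)$ for every model $S$.

\begin{theorem}
\label{thm:functions}
For $X=\cM(A,G,B;P)$ we have
\[
\cR(X)=\Bbbk(A)\otimes\cO_P(G)\otimes\Bbbk(B).
\]
Moreover, $X$ has an affine model if and only if
$\bigl[\cR(X)\bigr]=\Bbbk(X)$.
\end{theorem}

\begin{proof}
Recall that the two-sided translates of any $h\in\cO(G)$ span a
finite-dimensional rational $(G\times G)$-module. We may write
$h(gtg')=\sum_ih_i(g)h_i'(t)h_i''(g')$, with the $h_i'$ in this module.
Putting $t=P(b,a')$, we see that every element of
$\Bbbk(A)\otimes\cO_P(G)\otimes\Bbbk(B)$ is representative.

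Conversely, let $f$ be representative, so that
\begin{equation}
\label{eqn:repr}
f\bigl(a,gP(b,a')g',b'\bigr)=\sum_if_i(a,g,b)\,f_i'(a',g',b').
\end{equation}
Specializing $(b,a')$ to a general point, we get an identity
\[
f(a,gg',b)=\sum_i\xi_i(a,g)\,\eta_i(g',b).
\]
Let $U_1\subset A\times G$ and $U_2\subset G\times B$ be dense open subsets
on which all the $\xi_i$, respectively all the $\eta_i$, are regular. Let
$A_0\subset A$ and $B_0\subset B$ be their projections. Given
$(a,g,b)\in A_0\times G\times B_0$, choose $g_1$ with $(a,g_1)\in U_1$ and
$(g_1^{-1}g,b)\in U_2$. The identity then shows that $f$ is regular near
$(a,g,b)$. Hence $f\in\cO(A_0)\otimes\cO(G)\otimes\cO(B_0)$.

Write $f=\sum_{i,j}p_i(a)h_{ij}(g)q_j(b)$, where the $p_i$ are linearly
independent and so are the $q_j$. In \eqref{eqn:repr}, give $a$ and $b'$
finitely many general values and take linear combinations. This shows that
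\[
h_{ij}\bigl(gP(b,a')g'\bigr)\in\Bbbk(G\times B)\otimes\Bbbk(A\times G).
\]
So for $(g,g')$ in a dense open subset of $G\times G$, the corresponding
translate $h'$ of $h_{ij}$ satisfies
$h'\circ P\in\Bbbk(B)\otimes\Bbbk(A)$. These translates span the same space
as all the translates. Hence $h_{ij}\in\cO_P(G)$, and the formula is
proved.

If $S$ is an affine model, then
$\Bbbk(X)=\bigl[\cO(S)\bigr]\subset\bigl[\cR(X)\bigr]$. Conversely, assume
that $\bigl[\cR(X)\bigr]=\Bbbk(X)$. By the formula and linear disjointness,
$\bigl[\cO_P(G)\bigr]=\Bbbk(G)$. Choose a finite-dimensional
$(G\times G)$-stable subspace $V\subset\cO_P(G)$ that generates this field,
and let $\rho:G\to\GL(V)$ be the action by right translations. The matrix
coefficients of $\rho$ span $V$. Therefore $\rho$ is birational onto its
image, hence a closed embedding, and $\rho\circ P$ is regular on some
product $B_0\times A_0$ of affine open subsets. If $N$ is the closure of
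$\rho(G)$ in $\End(V)$, then $\cM(A_0,N,B_0;P)$ is an affine model of $X$.
\end{proof}

\end{document}
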